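\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmax}{\varrho_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The yrast curve in the quantum Hall regime]{The yrast curve and the local density approximation in the quantum Hall regime}
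\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the local density approximation for interacting bosons or fermions in the lowest Landau level at any fixed filling factor. It holds for a class of repulsive short-range interactions that includes the parent Hamiltonians of the Laughlin, Moore--Read and Read--Rezayi states. We deduce that the yrast curve of the rapidly rotating Bose gas has a limit when the angular momentum is of order $N^2$, and we express this limit through the equation of state of the homogeneous gas. Below the Laughlin point the limit is strictly convex and continuously differentiable, so the cusps seen there in small systems disappear at leading order. The main tool is a way of gluing arbitrary many-body states, without leaving the lowest Landau level, at a cost concentrated on the seams.
\end{abstract}

\maketitle
\tableofcontents

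\section{Introduction}

A trapped Bose gas rotating at almost the trap frequency behaves like a two-dimensional system of charges in a strong magnetic field. When the number of vortices becomes comparable to the number of atoms, the vortex lattice is expected to melt into liquids of the kind known from the fractional quantum Hall effect~\cite{CWG,Cooper}. The standard model, derived from the Schr\"odinger operator for fixed $N$ in~\cite{LS}, confines the $N$ particles to the lowest Landau level (LLL)
\begin{equation}
\gH=\big\{u(x)=f(x)e^{-|x|^2/2}\in L^2(\C)\;\big|\; f\text{ entire}\big\}.
\end{equation}
Its Hamiltonian is
\begin{equation}\label{eq:rot}
H_N+\frac{\omega}{N}\,\cL,\qquad H_N=\sum_{i<j}\delta(x_i-x_j),
\end{equation}
where the angular momentum $\cL$ acts as $\sum_i x_i\partial_{x_i}$ on the analytic factor and $\omega>0$ measures the distance to the critical rotation speed. The two terms commute. The ground state problem is therefore governed by the \emph{yrast curve}
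\begin{equation}\label{eq:yrast}
I_N(L)=\text{lowest eigenvalue of $H_N$ on the sector }\{\cL=L\}.
\end{equation}
One can distinguish three regimes.

\smallskip
\noindent\textbf{1.} At both ends the curve is explicit. There is a formula for $L\le N$, see~\cite{BP,LS}, and $I_N(L)=0$ for $L\ge N(N-1)$, because the Laughlin function~\cite{Laughlin}
\begin{equation}\label{eq:Lau}
\Psi_{\rm Lau}^{(\ell)}=\prod_{i<j}(x_i-x_j)^\ell\, e^{-\sum_i|x_i|^2/2}
\end{equation}
with $\ell=2$ does not feel the interaction.

\smallskip
\noindent\textbf{2.} For $L\ll N^2$, Lieb, Seiringer and Yngvason~\cite{LSY} showed that Gross--Pitaevskii theory gives the ground state energy. For $L\gg N$ that theory reduces to a Thomas--Fermi functional, as conjectured in~\cite{ABN} and proved by Nguyen and Rougerie~\cite{NR}. See also~\cite{DS}.

\smallskip
\noindent\textbf{3.} For $L=\lambda N^2$ with $0<\lambda<1$, the filling factor $N^2/(2L)$ is of order one. This is the \emph{quantum Hall regime}, where no mean-field theory is available and the ground states are unknown. Numerical spectra for small $N$ show cusps at certain ``magic'' values of $L$, see~\cite{WG,Cooper}. The problem of understanding the curve in this regime, and in particular of bounding it from below, was raised in~\cite{LSY,LS,Seiringer}. To our knowledge it has not even been shown that $I_N(L)/N$ has a limit.

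\smallskip
We are concerned with the third regime. Cooper, van Lankvelt, Reijnders and Schoutens~\cite{CLRS} described it by a local density approximation (LDA). If $e(\varrho)$ denotes the energy per unit area of the homogeneous gas on a large torus, their ansatz is
\begin{equation}\label{eq:LDA}
\boxed{\ \text{least interaction energy at coarse-grained density }\rho\ \approx\ \int e(\rho(x))\,dx.\ }
\end{equation}
It leads to ``wedding cake'' profiles, with one terrace for each incompressible liquid. A rigorous counterpart is known for states of \emph{zero} interaction energy. These are analytic multiples of~\eqref{eq:Lau}, and their least potential energy in a trap is given by a bathtub problem~\cite{LRY,RY}. States with a positive energy density have no such product structure. The recent theorem on the Laughlin spectral gap~\cite{OAI} does not describe them either, since it concerns the bottom of the positive spectrum.

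In this paper we prove that $e$ exists and that~\eqref{eq:LDA} is correct to leading order, at all filling factors and for both statistics. We then compute the limit of the yrast curve in terms of $e$, and determine its qualitative shape without knowing which liquids occur. Section~\ref{sec:results} contains the statements and a sketch of the method, and Sections~\ref{sec:glue}--\ref{sec:shape} contain the proofs.

\section{Main results}\label{sec:results}

\subsection{The homogeneous gas}

Let $\gH_N$ be the $N$-fold symmetric (bosons) or antisymmetric (fermions) tensor power of $\gH$. Let $\cA_k$ be the space of all functions $F=f(x_1,\dots,x_k)e^{-\sum|x_i|^2/2}$ with $f$ entire, square integrable or not. The magnetic translations
\begin{equation}\label{eq:T}
(T_au)(x)=e^{i\,{\rm Im}(x\bar a)}u(x-a)=f(x-a)\,e^{x\bar a-|a|^2/2}\,e^{-|x|^2/2}
\end{equation}
are unitary on $\gH$, and $T_aT_{a'}$ equals $T_{a+a'}$ up to a phase. We write $D(a,r)$ for the open disk with center $a$ and radius $r$, and $Q_b=(0,b)^2$.

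\begin{assumption}[\textbf{The interaction}]\label{ass}\mbox{}\\
We are given $k\ge2$ and a nonnegative quadratic form $w$ on $\cA_k$ such that, for some $r_0,C_0,c_0>0$,
\begin{enumerate}
\item $w(F)\le C_0\int_{D(0,r_0)^k}|F|^2$;
\item in the bosonic case, $w(F)\ge c_0|F(0,\dots,0)|^2$.
\end{enumerate}
\end{assumption}

From now on $H_N$ is the bounded nonnegative operator on $\gH_N$ defined by
\begin{equation}\label{eq:H}
\langle\Psi,H_N\Psi\rangle=\frac{N!}{(N-k)!}\int_\C da\int_{\C^{N-k}}dX\; w\big(T_{-a}^{\otimes k}\Psi(\cdot,X)\big),
\end{equation}
with $H_N=0$ for $N<k$. The main examples are the Haldane pseudopotentials~\cite{Haldane}
\begin{equation}\label{eq:pseudo}
k=2,\qquad w(F)=\sum_{\substack{0\le m<\ell\\ m\equiv\ell\bmod 2}}v_m\,\big|(\partial_1-\partial_2)^mf(0,0)\big|^2,\qquad v_m>0,
\end{equation}
with $\ell\ge2$ even for bosons and $\ell\ge 3$ odd for fermions. We call~\eqref{eq:pseudo} a \emph{Laughlin interaction of order $\ell$}. The contact interaction in~\eqref{eq:rot} is the case $\ell=2$, $v_0=1/2$. The assumption also covers the $k$-body contact interactions $w(F)=|F(0)|^2$, whose zero modes include the bosonic Moore--Read and Read--Rezayi states~\cite{RR}. It covers as well every nonzero radial pair potential $0\le v\in L^1$ of compact support, for which $w(F)=\frac12\int v(y)|F(y,0)|^2dy$.

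For $R^2\in\pi\mathbb N$, the LLL of the torus consists of the $u\in\cA_1$ with $T_Ru=T_{iR}u=u$, equipped with the norm of $L^2(Q_R)$. The periodic Hamiltonian is given by~\eqref{eq:H} with $\C$ replaced by $Q_R$. Let $E^{\rm per}(N,R)$ be its lowest eigenvalue. We put $\rmax=\infty$ for bosons and $\rmax=1/\pi$ for fermions.

\begin{theorem}[\textbf{Thermodynamic limit}]\label{thm:hom}\mbox{}\\
For $0\le\varrho<\rmax$ the limit
\begin{equation}\label{eq:e}
e(\varrho)=\lim_{R\to\infty,\ N/R^2\to\varrho}\frac{E^{\rm per}(N,R)}{R^2}
\end{equation}
exists and is finite. The function $e$ is convex, continuous and nondecreasing, and $e(0)=0$.
\end{theorem}

For fermions we extend $e$ by continuity to $\varrho=1/\pi$, and by $+\infty$ beyond. The \emph{pressure} is the Legendre transform
\begin{equation}\label{eq:p}
p(\mu)=\sup_{\varrho\ge0}\big(\mu\varrho-e(\varrho)\big).
\end{equation}
We shall see that it is finite for all $\mu\in\R$. It is convex, and it vanishes for $\mu\le0$. Its one-sided derivatives are denoted by $p'_\pm$.

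\subsection{Trapped systems}

Let $\rho_\Psi$ be the one-particle density of a normalized $\Psi\in\gH_N$, so that $\int\rho_\Psi=N$. We call $\rho_\Psi(\sqrt N\,\cdot)$ the \emph{scaled density}, and define
\begin{equation}\label{eq:EN}
E_N(U)=\inf_{\|\Psi\|=1}\Big\{\langle\Psi,H_N\Psi\rangle+\int U\big(x/\sqrt N\big)\rho_\Psi(x)\,dx\Big\}.
\end{equation}

\begin{theorem}[\textbf{Local density approximation}]\label{thm:LDA}\mbox{}\\
Let $U\ge0$ be continuous and polynomially bounded, with $U(x)\to\infty$ as $|x|\to\infty$.
\begin{enumerate}
\item \textbf{Energy.} We have
\begin{equation}\label{eq:ELDA}
\lim_{N\to\infty}\frac{E_N(U)}N=\min\Big\{\int \big(e(\varrho)+U\varrho\big)\;\Big|\;\varrho\ge0,\ \int\varrho=1\Big\}.
\end{equation}
\item \textbf{Density.} If $\Psi_N$ has energy $E_N(U)+o(N)$, the scaled densities are weakly relatively compact in $L^1$, and all their limit points minimize~\eqref{eq:ELDA}.
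\item \textbf{Profile.} There is a $\mu$ such that the minimizers are exactly the probability densities with $p'_-(\mu-U)\le\varrho\le p'_+(\mu-U)$ almost everywhere. If all level sets of $U$ have measure zero, the unique minimizer is $p'(\mu-U)$.
\end{enumerate}
\end{theorem}

A kink of $e$ at $\varrho_0$ corresponds to an interval on which $p'=\varrho_0$, hence to a terrace in the profile. This is the picture of~\cite{CLRS}.

\subsection{The yrast curve}

Suppose now that $w$ is invariant under simultaneous rotations of its $k$ variables. Then $H_N$ commutes with $\cL$ and~\eqref{eq:yrast} makes sense. We put $\lmin=(2\pi\rmax)^{-1}$, which is $0$ for bosons and $1/2$ for fermions.

\begin{theorem}[\textbf{Limit of the yrast curve}]\label{thm:yrast}\mbox{}\\
If $N\to\infty$ and $L/N^2\to\lambda\in(\lmin,\infty)$, then
\begin{equation}\label{eq:Y}
\frac{I_N(L)}N\to Y(\lambda):=\min\Big\{\int e(\varrho)\;\Big|\;\varrho\ge0,\ \int\varrho=1,\ \int|x|^2\varrho\le\lambda\Big\}.
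\end{equation}
The function $Y$ is finite and convex. The scaled densities of states with angular momentum $L$ and energy $I_N(L)+o(N)$ are weakly relatively compact in $L^1$, and all their limit points minimize~\eqref{eq:Y}.
\end{theorem}

The theorem concerns each individual sector $L$, and not only the convex hull of the curve. For Laughlin interactions we can describe the limit completely in terms of the pressure. Let $P(\mu)=\int_0^\mu p$ and
\begin{equation}\label{eq:param}
\lambda(\mu)=\frac{P(\mu)}{\pi p(\mu)^2},\qquad \varrho_\mu(x)=p'\big(\mu-\pi p(\mu)|x|^2\big),\qquad\mu>0 .
\end{equation}

\begin{theorem}[\textbf{Shape of the limiting curve}]\label{thm:shape}\mbox{}\\
Let $w$ be a Laughlin interaction of order $\ell$.
\begin{enumerate}
\item \textbf{Threshold.} We have $p'_+(0)=(\pi\ell)^{-1}$, and $Y(\lambda)=0$ if and only if $\lambda\ge\ell/2$.
\item \textbf{Formula.} The number $\mu_c=\max\{\mu\ge0\,|\,p(\mu)=\mu/(\pi\ell)\}$ is finite. The map $\mu\mapsto\lambda(\mu)$ is a decreasing homeomorphism from $(\mu_c,\infty)$ onto $(\lmin,\ell/2)$, and for $\mu>\mu_c$
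\begin{equation}\label{eq:formula}
Y(\lambda(\mu))=\mu-\frac{2P(\mu)}{p(\mu)},\qquad Y'(\lambda(\mu))=-\pi p(\mu).
\end{equation}
In particular, $Y$ is strictly convex and of class $C^1$ on $(\lmin,\ell/2)$.
\item \textbf{Density.} For $\mu>\mu_c$ and $\lambda=\lambda(\mu)$, the unique minimizer in~\eqref{eq:Y} is $\varrho_\mu$. It is supported on a disk, is not constant there, and tends to $(\pi\ell)^{-1}$ at the rim.
\end{enumerate}
\end{theorem}

For finite $N$, the ground state angular momentum of~\eqref{eq:rot} is a step function of $\omega$. Its limit turns out to be continuous.

\begin{corollary}[\textbf{Angular momentum of the rotating gas}]\label{cor:rot}\mbox{}\\
Let $w$ be a Laughlin interaction, let $\omega>0$, and define $\mu>0$ by $\pi p(\mu)=\omega$. Any ground states $\Psi_N$ of $H_N+\omega\cL/N$ satisfy $N^{-2}\langle\Psi_N,\cL\Psi_N\rangle\to\lambda(\mu)$. This limit is a continuous function of $\omega$, equal to $\ell/2$ for $\omega\le\mu_c/\ell$ and strictly decreasing for $\omega>\mu_c/\ell$.
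\end{corollary}

\begin{remark}[Magic angular momenta]\mbox{}\\
However many kinks $e$ may have, none of them produces a kink of $Y$ below the Laughlin point. Consider also trial states with $L/N^2\to\lambda\in(\lmin,\ell/2)$ whose scaled density tends to a constant on a disk, as is expected of the Read--Rezayi droplets. By Theorems~\ref{thm:yrast} and~\ref{thm:shape}(3), their energy exceeds $I_N(L)$ by at least a constant times $N$. The information on the bulk phases is nevertheless retained, since~\eqref{eq:formula} is inverted by $\mu=Y-2\lambda Y'$ and $p=-Y'/\pi$.\hfill$\diamond$
\end{remark}

\begin{remark}[The two ends of the curve]\mbox{}\\
The left derivative of $Y$ at $\ell/2$ is $-\mu_c/\ell$. We do not decide here whether it vanishes. At the other end, for the contact interaction, our result joins the mean-field regime. By the main inequality of~\cite{LSY}, for $N^2\ge\omega$ the ground state energy of~\eqref{eq:rot} lies between $(1-C\omega^{-1/10})E^{\rm GP}$ and $E^{\rm GP}$, the Gross--Pitaevskii energy. By~\cite[Theorem~1.1]{NR}, $E^{\rm GP}/N\to(8\beta_A\omega/9\pi)^{1/2}$ as $N\to\infty$, where $\beta_A$ is the Abrikosov constant (identified with the value $1.1596$ of the triangular lattice in~\cite{DS}). The limiting energy per particle is $\min_\lambda(Y(\lambda)+\omega\lambda)$, so a Legendre transform gives $\lambda Y(\lambda)\to2\beta_A/(9\pi)$ as $\lambda\to0$.\hfill$\diamond$
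\end{remark}

\subsection{Proof outline: gluing analytic states}

The usual route to an LDA divides space into cells and compares boundary conditions, see~\cite{Ruelle,LLS}. In the LLL this meets an immediate obstacle: no orbital has compact support, and states living in different cells cannot simply be placed side by side. In mean-field theory one can multiply a single orbital by a cutoff and project it back to the LLL~\cite{ABN}, or relax the LLL constraint~\cite{NR}. We need a version of the first device for correlated states about which nothing is known except their energy. There are three steps.

\begin{itemize}
\item We place one state in each of several \emph{independent copies} of $\gH$. The map that restricts the $j$-th copy to the $j$-th cell, adds up the pieces and projects onto $\gH$ is a contraction. By localization in Fock space~\cite{DG,Lewin} it produces a many-body state over $\gH$, with explicit density matrices.
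\item The mean value property shows that the projection has almost no effect away from the seams. The error involves each state only inside its own cell. It is controlled by the local energy, through a coherent state estimate of the kind used in~\cite{LSY}.
\item The glued state has neither a definite particle number nor a definite angular momentum, but both obey a law of large numbers. We aim at slightly too many particles and slightly too little angular momentum. Both errors can be corrected without raising the energy.
\end{itemize}

The matching lower bound follows from subadditivity, once the pressure is defined without boundary conditions. Theorem~\ref{thm:shape} needs one further input, the density bound of Lieb, Rougerie and Yngvason~\cite{LRY}, which is based on screening in the plasma analogy. We use it in Section~\ref{sec:zero} to locate the density at which $e$ becomes positive.

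\section{Gluing states in the lowest Landau level}\label{sec:glue}

A \emph{state} over $\gH$ is an operator $\Gamma=\bigoplus_n\Gamma_n\ge0$ of trace one on the Fock space $\mathcal F(\gH)=\bigoplus_n\gH_n$, with finitely many $\Gamma_n\neq0$. Expectations are written $\langle\cdot\rangle$, and $\cN$ is the number operator. The reduced density matrices are
\[
\gamma^{(q)}_\Gamma=\sum_{n\ge q}\frac{n!}{(n-q)!}\tr_{q+1,\dots,n}\Gamma_n .
\]
Their diagonals are denoted by $\rho^{(q)}_\Gamma$, and $\rho_\Gamma=\rho^{(1)}_\Gamma$. If $\gamma^{(k)}_\Gamma=\sum_\alpha|F_\alpha\rangle\langle F_\alpha|$, the energy density and the energy are
\begin{equation}
h_\Gamma(a)=\sum_\alpha w\big(T_{-a}^{\otimes k}F_\alpha\big),\qquad \cI[\Gamma]=\int h_\Gamma=\sum_n\tr H_n\Gamma_n .
\end{equation}
Since $w$ is bounded on $\gH^{\otimes k}$, the function $h_\Gamma$ does not depend on the decomposition. Both $\rho_\Gamma$ and $h_\Gamma$ are linear in $\Gamma$, and a magnetic translation of $\Gamma$ translates them.

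We use the following standard fact~\cite{DG,Lewin}. If $K:\mathfrak K\to\gH$ is a contraction between Hilbert spaces and $\Gamma$ is a state over $\mathfrak K$, there is a state $\Gamma_K$ over $\gH$ with
\begin{equation}\label{eq:loc}
\gamma^{(q)}_{\Gamma_K}=K^{\otimes q}\gamma_\Gamma^{(q)}(K^*)^{\otimes q}\qquad\text{for all }q.
\end{equation}
It is obtained by second quantizing the isometry $u\mapsto Ku\oplus(1-K^*K)^{1/2}u$ and tracing out the second factor of $\mathcal F(\gH\oplus\mathfrak K)\simeq\mathcal F(\gH)\otimes\mathcal F(\mathfrak K)$.

In this section the constants $C$ depend only on the data of Assumption~\ref{ass}.

\subsection{Correlation bounds}

\begin{lemma}[\textbf{The energy density controls correlations}]\label{lem:corr}\mbox{}\\
For every state $\Gamma$ and $1\le q\le k$,
\begin{equation}\label{eq:corr}
\rho_\Gamma^{(q)}(y_1,\dots,y_q)\le C\prod_{i=1}^q\big(1+h_\Gamma(y_i)\big)^{1/k}.
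\end{equation}
In particular, $\rho_\Gamma^2\le C(1+h_\Gamma)$.
\end{lemma}

\begin{proof}
Write the evaluation at $y_i$ as $u(y_i)=\kappa_i\langle\phi_i,u\rangle$ with $\|\phi_i\|=1$. Here $\kappa_i=\pi^{-1/2}$, but we only use $0\le\kappa_i\le C$. Let $c_i$ be the annihilation operator of $\phi_i$ and $B=c_1\cdots c_q$. The left side of~\eqref{eq:corr} equals $\kappa_1^2\cdots\kappa_q^2\langle B^*B\rangle$. For fermions $\|B\|\le1$ and we are done.

For bosons, let $\mathfrak V$ be the span of the $\phi_i$. In the Bargmann representation, $\mathcal F(\gH)$ is the space of entire functions on $\C^{\dim\mathfrak V}$ with values in $\mathcal F(\mathfrak V^\perp)$ that are square integrable for the Gaussian measure. The operator $c_i^*$ is multiplication by a linear form $l_i$. Hence $B$ is multiplication by $\overline{l_1\cdots l_q}$ followed by an orthogonal projection. Let $\mathfrak m$ be the Husimi probability measure of $\Gamma$, which for a vector $\Psi$ has density $\|\Psi(\cdot)\|^2$ with respect to the Gaussian measure. Dropping the projection and using H\"older's inequality,
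\[
\langle B^*B\rangle\le\int\prod_i|l_i|^2\,d\mathfrak m\le\prod_i\Big(\int|l_i|^{2k}d\mathfrak m\Big)^{1/k}=\prod_i\big\langle c_i^k(c_i^*)^k\big\rangle^{1/k}.
\]
For integers $n\ge0$ we have $(n+1)\cdots(n+k)\le C\big(1+n(n-1)\cdots(n-k+1)\big)$, which means that $c_i^k(c_i^*)^k\le C\big(1+(c_i^*)^kc_i^k\big)$. Finally, by Assumption~\ref{ass}(2),
\[
\kappa_i^{2k}\big\langle(c_i^*)^kc_i^k\big\rangle=\rho^{(k)}_\Gamma(y_i,\dots,y_i)\le h_\Gamma(y_i)/c_0.\qedhere
\]
\end{proof}

\subsection{The gluing construction}

The orthogonal projection $\Pi$ from $L^2(\C)$ onto $\gH$ has the kernel
\[
\Pi(x,y)=\pi^{-1}e^{x\bar y-|x|^2/2-|y|^2/2},\qquad|\Pi(x,y)|=\pi^{-1}e^{-|x-y|^2/2}.
\]
For $u=fe^{-|\cdot|^2/2}\in\cA_1$ we have $\Pi(x,x+z)u(x+z)=\pi^{-1}e^{-|x|^2/2}e^{-|z|^2}e^{-\bar xz}f(x+z)$. The mean value property in $z$ gives a \emph{local} reproducing formula,
\begin{equation}\label{eq:mean}
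\int\Pi_r(x,y)u(y)\,dy=u(x),\qquad \Pi_r(x,y):=\frac{\one_{|x-y|<r}}{1-e^{-r^2}}\,\Pi(x,y).
\end{equation}

\begin{proposition}[\textbf{Gluing}]\label{pro:glue}\mbox{}\\
Let $\Omega_1,\dots,\Omega_J$ be disjoint open squares with union $\Omega$, and let $\Gamma^1,\dots,\Gamma^J$ be states. Let $\tilde\rho,\tilde h,\tilde\zeta$ be equal to $\rho_{\Gamma^j}$, $h_{\Gamma^j}$, $1+h_{\Gamma^j}$ on $\Omega_j$, and to zero outside $\Omega$. Put
\[
d(x)=\dist(x,\C\setminus\Omega),\qquad\sigma=\tilde\zeta\,e^{-d}.
\]
There is a state $\Gamma$ with the following properties.
\begin{enumerate}
\item \textbf{Density and energy.} Everywhere in $\C$,
\begin{equation}\label{eq:glue}
|\rho_\Gamma-\tilde\rho|+|h_\Gamma-\tilde h|\le C\big(\sigma+e^{-|\cdot|}*\sigma\big).
\end{equation}
\item \textbf{Second moments.} If $v,\tilde v\ge0$ satisfy $\int v|\Pi\varphi|^2\le\int\tilde v|\varphi|^2$ for all $\varphi\in L^2(\Omega)$, then
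\begin{equation}\label{eq:second}
\iint v(x)v(y)\rho^{(2)}_\Gamma(x,y)\,dx\,dy\le\Big(\int\tilde v\tilde\rho\Big)^2+C\sup_\Omega\tilde v^2\,\sum_j|\Omega_j|\int_{\Omega_j}\tilde\zeta .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Construction.} Let $\mathfrak K$ be the direct sum of $J$ copies of $\gH$, and let $\tilde\Gamma=\bigotimes_j\Gamma^j$, a state over $\mathfrak K$. Since the squares are disjoint,
\[
S:\mathfrak K\to L^2(\Omega),\qquad S(u_1,\dots,u_J)=\sum_j\one_{\Omega_j}u_j
\]
is a contraction. We take $\Gamma=\tilde\Gamma_{\Pi S}$ in the sense of~\eqref{eq:loc}.

Fix $q\le k$ and write $\gamma^{(q)}_{\tilde\Gamma}=\sum_\alpha|G_\alpha\rangle\langle G_\alpha|$. We consider three $\ell^2$-valued functions on $\C^q$: the function $\Phi=(S^{\otimes q}G_\alpha)_\alpha$, the function $\Xi=\Pi^{\otimes q}\Phi$, and the function $\Phi^j$ whose entries are the components of the $G_\alpha$ with all $q$ particles in the $j$-th copy. Then
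\[
\sum_\alpha|\Xi_\alpha\rangle\langle\Xi_\alpha|=\gamma^{(q)}_\Gamma,\qquad\sum_\alpha|\Phi^j_\alpha\rangle\langle\Phi^j_\alpha|=\gamma^{(q)}_{\Gamma^j},\qquad\Phi=\Phi^j\text{ on }\Omega_j^q .
\]
If $y\in\Omega^q$ and $y^j$ is the list of its $q_j$ coordinates lying in $\Omega_j$, the product structure gives
\begin{equation}\label{eq:prod}
|\Phi(y)|^2=\prod_{j:\,q_j>0}\rho^{(q_j)}_{\Gamma^j}(y^j).
\end{equation}
No signs appear for fermions, since the creation and the annihilation operators are sorted by the same permutation. By Lemma~\ref{lem:corr},
\begin{equation}\label{eq:Phi}
|\Phi(y)|\le C\prod_{i=1}^q g(y_i),\qquad g:=\tilde\zeta^{1/(2k)}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. A rough bound.} Let $q=1$ or $q=k$, and fix $a\in\C$. For a sequence $F=(F_\alpha)$ in $\cA_q$ we define a seminorm by $\|F\|_a^2=\sum_\alpha|F_\alpha(a)|^2$ if $q=1$, and by $\|F\|_a^2=\sum_\alpha w(T_{-a}^{\otimes k}F_\alpha)$ if $q=k$. Thus $\|\Xi\|_a^2$ is $\rho_\Gamma(a)$ or $h_\Gamma(a)$, and $\|\Phi^j\|_a^2$ is the same quantity for $\Gamma^j$. In both cases
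\begin{equation}\label{eq:semi}
\|F\|_a\le C\sup_{D(a,r_0)^q}|F| .
\end{equation}
Put $M=\int e^{-2|a-y|}g(y)\,dy$. For $x\in D(a,r_0)$ we have $|\Pi(x,y)|\le Ce^{-2|a-y|}$, so~\eqref{eq:Phi} and~\eqref{eq:semi} give
\begin{equation}\label{eq:rough}
\|\Xi\|_a\le CM^q .
\end{equation}
Since $\tilde\zeta$ is either zero or at least one, $g^{2q}\le\tilde\zeta$. Jensen's inequality and $d(y)\le d(a)+|a-y|$ therefore yield
\begin{equation}\label{eq:M}
e^{-d(a)}M^{2q}\le Ce^{-d(a)}\int e^{-2|a-y|}\tilde\zeta(y)\,dy\le C\big(e^{-|\cdot|}*\sigma\big)(a).
\end{equation}
If $d(a)\le r_0+1$, then~\eqref{eq:rough} and~\eqref{eq:M} bound $\rho_\Gamma(a)$ and $h_\Gamma(a)$ by the right side of~\eqref{eq:glue}. Moreover $\tilde\rho(a)+\tilde h(a)\le C\tilde\zeta(a)\le C\sigma(a)$. This proves~\eqref{eq:glue} at such points.

\smallskip
\noindent\textbf{Step 3. Away from the seams.} Suppose that $r:=d(a)-r_0>1$, and let $a\in\Omega_j$. For $x\in D(a,r_0)$ the disk $D(x,r)$ lies in $\Omega_j$. By~\eqref{eq:mean},
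\[
\Phi^j=\Pi_r^{\otimes q}\Phi^j=\Pi_r^{\otimes q}\Phi\qquad\text{on }D(a,r_0)^q .
\]
For the same $x$ and all $y$ we have $|\Pi_r(x,y)|\le Ce^{-2|a-y|}$ and
\[
|\Pi(x,y)-\Pi_r(x,y)|\le Ce^{-r^2/4}e^{-|x-y|^2/4}\le Ce^{-d(a)}e^{-2|a-y|}.
\]
We replace $\Pi$ by $\Pi_r$ one variable at a time and use~\eqref{eq:Phi} and~\eqref{eq:semi}. The result is $\|\Xi-\Phi^j\|_a\le Ce^{-d(a)}M^q$. Together with~\eqref{eq:rough}, this gives
\[
\big|\,\|\Xi\|_a^2-\|\Phi^j\|_a^2\,\big|\le Ce^{-d(a)}M^{2q},
\]
and~\eqref{eq:M} completes the proof of~\eqref{eq:glue}.

\smallskip
\noindent\textbf{Step 4. Second moments.} Take $q=2$ and apply the hypothesis on $v,\tilde v$ in each variable. The left side of~\eqref{eq:second} is then at most $\iint\tilde v(x)\tilde v(y)|\Phi(x,y)|^2$. By~\eqref{eq:prod}, the sets $\Omega_i\times\Omega_j$ with $i\ne j$ contribute at most $(\int\tilde v\tilde\rho)^2$. On $\Omega_j\times\Omega_j$ we use~\eqref{eq:Phi} and $(\int_{\Omega_j}g^2)^2\le|\Omega_j|\int_{\Omega_j}\tilde\zeta$.
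\end{proof}

The error $\sigma$ can be made small by a suitable choice of the seams.

\begin{lemma}[\textbf{Choice of the seam}]\label{lem:seam}\mbox{}\\
Let $Q$ be an open square of side $b>4$, and let $\Gamma$ be a state with $\int_Qh_\Gamma\le Ab^2$. There is a concentric open square $Q'\subset Q$ such that
\begin{equation}
\int_{Q'}(1+h_\Gamma)\,e^{-\dist(\cdot,\partial Q')}+\int_{Q\setminus Q'}\rho_\Gamma\le C(1+A)\,b^{7/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $0<t<\sqrt b$ let $Q^t=\{x\in Q\,|\,\dist(x,\partial Q)>t\}$. On this square, $\dist(x,\partial Q^t)=\dist(x,\partial Q)-t$. By Fubini's theorem,
\[
\int_0^{\sqrt b}dt\int_{Q^t}(1+h_\Gamma)\,e^{-\dist(\cdot,\partial Q^t)}\le\int_Q(1+h_\Gamma)\le(1+A)b^2 .
\]
So the inner integral is at most $(1+A)b^{3/2}$ for some $t$, and we take $Q'=Q^t$. Since $|Q\setminus Q'|\le4b^{3/2}$ and $\rho_\Gamma^2\le C(1+h_\Gamma)$, the Cauchy--Schwarz inequality bounds the second term.
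\end{proof}

\section{The local energy functional}\label{sec:local}

\subsection{The pressure without boundary conditions}

For $\mu\in\R$ define
\begin{equation}\label{eq:pb}
p_b(\mu)=b^{-2}\sup_\Gamma\int_{Q_b}\big(\mu\rho_\Gamma-h_\Gamma\big).
\end{equation}
The supremum runs over all states on the plane, whatever they do outside $Q_b$, and it is unchanged if $Q_b$ is translated. By Lemma~\ref{lem:corr} the integrand is bounded above by a constant $C_\mu$. The vacuum gives $p_b\ge0$, with equality for $\mu\le0$.

For $R\ge b$, the square $Q_R$ contains $\lfloor R/b\rfloor^2$ disjoint translates of $Q_b$, which leave an area at most $2Rb$ uncovered. Hence $p_R(\mu)\le p_b(\mu)+2C_\mu b/R$, and we may define
\begin{equation}\label{eq:def}
p(\mu)=\lim_{b\to\infty}p_b(\mu)=\inf_{b>0}p_b(\mu),\qquad e(\varrho)=\sup_{\mu\in\R}\big(\mu\varrho-p(\mu)\big).
\end{equation}
\emph{From now on we take~\eqref{eq:def} as the definition of $p$ and $e$.} Formula~\eqref{eq:e} is proved in Section~\ref{sec:torus}.

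The function $p$ is finite, convex and nonnegative, and it vanishes for $\mu\le0$. Therefore~\eqref{eq:p} holds, and on $[0,\infty)$ the function $e$ is convex, lower semicontinuous and nondecreasing, with $e(0)=0$. For fermions $\rho_\Gamma\le1/\pi$, so that $p(\mu)\le\mu/\pi$ for $\mu\ge0$ and $e=+\infty$ on $(1/\pi,\infty)$.

\begin{lemma}[\textbf{States in one cell}]\label{lem:cell}\mbox{}\\
The function $e$ is finite and continuous on $[0,\infty)$ for bosons and on $[0,1/\pi]$ for fermions, and $p(\mu)/\mu\to\rmax$ as $\mu\to\infty$. For $0\le\varrho<\rmax$ and $b>0$ there is a state with
\begin{equation}\label{eq:cell}
\int_{Q_b}\rho_\Gamma=\varrho b^2,\qquad\int_{Q_b}h_\Gamma\le e(\varrho)b^2+1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu$ particles in each of the orbitals $\varphi_m=(\pi m!)^{-1/2}x^me^{-|x|^2/2}$, $0\le m<n$. Here $\nu=1$ for fermions, and $\nu$ is any positive integer for bosons. For this state $\gamma^{(k)}$ is diagonal in the occupation number basis, with eigenvalues at most $k!\,\nu^k$. Hence $\rho^{(k)}\le k!(\nu/\pi)^k$, and the energy density is at most $C\nu^k$. As $n\to\infty$, the density tends to $\nu/\pi$ uniformly on $Q_b$. It follows that
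\[
p(\mu)\ge\mu\nu/\pi-C\nu^k,\qquad e(\nu/\pi)\le C\nu^k .
\]
This proves the assertions on $p$ and on the finiteness of $e$. A finite, convex and lower semicontinuous function on a closed interval is continuous.

Let $b^2e_b(\varrho)$ be the infimum of $\int_{Q_b}h_\Gamma$ over the states with $\int_{Q_b}\rho_\Gamma=\varrho b^2$. Since states can be mixed, $e_b$ is convex. Mixing the above states with the vacuum shows that it is finite on $[0,\rmax)$. Its Legendre transform is $p_b$. If $0<\varrho<\rmax$ and $\mu$ is the slope of a supporting line of $e_b$ at $\varrho$, then
\[
e_b(\varrho)=\mu\varrho-p_b(\mu)\le\mu\varrho-p(\mu)\le e(\varrho),
\]
which gives~\eqref{eq:cell}. For $\varrho=0$ we take the vacuum.
\end{proof}

\subsection{Lower bound}

Given states $\Gamma_R$ indexed by a sequence $R\to\infty$, we write $\rho_R(x)=\rho_{\Gamma_R}(Rx)$.

\begin{proposition}[\textbf{Lower bound by the local functional}]\label{pro:low}\mbox{}\\
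If $\cI[\Gamma_R]=O(R^2)$, then $(\rho_R)$ is bounded in $L^2_{\rm loc}$. If moreover $\rho_R\rightharpoonup\varrho$ weakly in $L^2_{\rm loc}$, then
\begin{equation}\label{eq:low}
\liminf_{R\to\infty}R^{-2}\cI[\Gamma_R]\ge\int e(\varrho).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:corr}, $\int_D\rho_R^2\le C(|D|+R^{-2}\cI[\Gamma_R])$ for every disk $D$. Next take finitely many dyadic squares $Q$ of side $\delta$, and real numbers $\mu_Q$. By~\eqref{eq:pb} and $h_{\Gamma_R}\ge0$,
\[
R^{-2}\cI[\Gamma_R]\ge\sum_Q\Big(\mu_Q\int_Q\rho_R-\delta^2p_{\delta R}(\mu_Q)\Big).
\]
We let $R\to\infty$ and then optimize over the $\mu_Q$ and the family of squares. The left side of~\eqref{eq:low} is thus at least $\int e(\varrho^\delta)$, where $\varrho^\delta$ is obtained by averaging $\varrho$ over each dyadic square of side $\delta$. As $\delta\to0$ we have $\varrho^\delta\to\varrho$ almost everywhere. Fatou's lemma and the lower semicontinuity of $e$ finish the proof.
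\end{proof}

\subsection{Trial states}

We call $\varrho$ a \emph{step profile} if it has compact support, takes values in $[0,\rmax)$, and is constant on each dyadic square of some side $\delta$.

\begin{proposition}[\textbf{States with a prescribed profile}]\label{pro:trial}\mbox{}\\
For every step profile $\varrho$ there are states $\Gamma_R$ such that, as $R\to\infty$,
\begin{enumerate}
\item $\limsup R^{-2}\cI[\Gamma_R]\le\int e(\varrho)$;
\item $\int U\rho_R\to\int U\varrho$ for every continuous, polynomially bounded $U$;
\item $\cN/R^2\to\int\varrho$ and $\cL/R^4\to\int|x|^2\varrho$ in probability, in the states $\Gamma_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may now depend on $\varrho$. Dilate by $R$ each dyadic square on which $\varrho>0$, and divide it into cells of side $b=\delta R/\lfloor\sqrt R\rfloor$. There are $J=O(R^2/b^2)$ cells. In the $j$-th cell we take a translate $\Gamma^j$ of the state of Lemma~\ref{lem:cell}, for the local value $\varrho_j$ of the profile. Let $\Omega_j$ be the smaller square given by Lemma~\ref{lem:seam}, and let $\Gamma_R$ be the glued state of Proposition~\ref{pro:glue}. Then
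\begin{equation}\label{eq:cells}
\int_{\Omega_j}\tilde\rho=\varrho_jb^2+O(b^{7/4}),\qquad\int_{\Omega_j}\tilde h\le e(\varrho_j)b^2+1,\qquad\int\sigma\le CJb^{7/4}=o(R^2).
\end{equation}
Since $\Omega\subset D(0,CR)$, we have $\int(1+|x|/R)^n(\sigma+e^{-|\cdot|}*\sigma)=o(R^2)$ for every $n$. Items (1) and (2) follow from~\eqref{eq:glue}, \eqref{eq:cells} and $b/R\to0$.

For (3) we estimate variances, using
\[
\sum_j|\Omega_j|\int_{\Omega_j}\tilde\zeta\le CJb^4=O(R^3).
\]
By (2), $\langle\cN\rangle=R^2\int\varrho+o(R^2)$. By~\eqref{eq:second} with $v=\tilde v=1$, we have $\langle\cN(\cN-1)\rangle\le R^4(\int\varrho)^2+o(R^4)$. So the variance of $\cN$ is $o(R^4)$.

The operators $\Pi|x|^2\Pi$ and $\Pi|x|^4\Pi$ are diagonal in the basis $(\varphi_m)$, with eigenvalues $m+1$ and $(m+1)(m+2)$. Hence, for any state,
\begin{equation}\label{eq:L}
\langle\cL+\cN\rangle=\int|x|^2\rho_\Gamma,\qquad\langle(\cL+\cN)^2\rangle\le\iint|x|^2|y|^2\rho^{(2)}_\Gamma+\int|x|^4\rho_\Gamma .
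\end{equation}
For $\Gamma=\Gamma_R$, Item (2) shows that the mean is $R^4\int|x|^2\varrho+o(R^4)$ and that the last integral is $O(R^6)$. The kernel of the commutator $[\,|x|,\Pi]$ is bounded by $|x-y|e^{-|x-y|^2/2}$, so $\||x|\Pi\varphi\|\le\||x|\varphi\|+C\|\varphi\|$. As $\Omega\subset D(0,CR)$, we may apply~\eqref{eq:second} with $v=|x|^2$ and $\tilde v=|x|^2+C'R$. This bounds the double integral by $R^8(\int|x|^2\varrho)^2+o(R^8)$. The variance of $\cL+\cN$ is therefore $o(R^8)$, and (3) follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}[\textbf{Approximation with surplus mass}]\label{lem:approx}\mbox{}\\
Let $U\ge0$ be continuous and let $\varrho$ be a probability density with $\int(e(\varrho)+U\varrho)<\infty$. For every $\eta>0$ there is a step profile $\varrho'$ with
\[
\int\varrho'>1,\qquad\int e(\varrho')\le\int e(\varrho)+\eta,\qquad\int U\varrho'\le\int U\varrho+\eta .
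\]
\end{lemma}

\begin{proof}
Let $\varrho_0$ be $1/4$ on a fixed square of area $8$ and zero elsewhere. For $0<t<1$ the function $(1-t)\varrho+t\varrho_0$ has mass $1+t$. For fermions it is at most $(1-t)/\pi+t/4<\rmax$ almost everywhere. By convexity both integrals increase by at most $O(t)$, and we fix $t$ small. We then restrict the function to a square so large that the mass still exceeds one, which increases neither integral. Finally we average over small dyadic squares. By Jensen's inequality this does not increase $\int e$, and by uniform continuity it changes the potential energy arbitrarily little.
\end{proof}

\section{Ground state energies}\label{sec:GS}

To return to a fixed particle number we \emph{discard particles}. Given a nonnegative operator $\bigoplus_n\Gamma_n$, let
\begin{equation}\label{eq:discard}
\Gamma'=\sum_{n\ge N}\tr_{N+1,\dots,n}\Gamma_n ,
\end{equation}
an operator on $\gH_N$ with trace $\sum_{n\ge N}\tr\Gamma_n$. Its reduced density matrices are bounded by the original ones, because $N!/(N-q)!\le n!/(n-q)!$. The interaction energy and the density therefore do not increase. If all $\Gamma_n$ are supported in $\{\cL\le L\}$, then so is $\Gamma'$, since one-particle angular momenta are nonnegative.

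\subsection{The torus}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Section~\ref{sec:local} it suffices to prove~\eqref{eq:e}. Let $\gH^{\rm per}$ be the LLL of the torus of side $R>4$. For a state over $\gH^{\rm per}$, the functions $\rho_\Gamma$ and $h_\Gamma$ are defined as before and are periodic. We need two observations.

First, \eqref{eq:mean} with $r=1$ gives $|u(y)|\le C\|u\|_{L^2(Q_R)}$ on $\gH^{\rm per}$. So Lemmas~\ref{lem:corr} and~\ref{lem:seam} hold for torus states. Proposition~\ref{pro:glue} then also holds when the $\Gamma^j$ are torus states and $\Omega\subset Q_R$, since $S$ is still a contraction and~\eqref{eq:mean} is valid on all of $\cA_1$.

Second, extend $\varphi\in L^2(Q_R)$ to the plane by requiring $T_R\varphi=T_{iR}\varphi=\varphi$, and apply the kernel $\Pi$. This kernel commutes with magnetic translations, so we obtain a symmetric operator on $L^2(Q_R)$ with range in $\gH^{\rm per}$. It is the identity on $\gH^{\rm per}$, by~\eqref{eq:mean} with $r\to\infty$. It is therefore the orthogonal projection onto $\gH^{\rm per}$. If $\Omega\subset Q_R$ we may use it in place of $\Pi$ in Proposition~\ref{pro:glue}, and the glued state is then a torus state. The proof of~\eqref{eq:glue} is unchanged, with $\tilde\rho,\tilde h,g,d,\sigma$ extended periodically. So is the proof of~\eqref{eq:second} for $v=\tilde v=1$, with integrals taken over $Q_R$.

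\smallskip
\noindent\textbf{Upper bound.} Let $\varrho<\varrho'<\rmax$. We carry out the construction of Proposition~\ref{pro:trial} for the profile $\varrho'\one_{Q_1}$, gluing onto the torus. The resulting state has energy at most $R^2(e(\varrho')+o(1))$, and $\cN\ge N$ with probability tending to one. Discarding particles gives $\limsup R^{-2}E^{\rm per}(N,R)\le e(\varrho')$. Now let $\varrho'\downarrow\varrho$.

\smallskip
\noindent\textbf{Lower bound.} A ground state on the torus has energy $O(R^2)$ by the upper bound. We apply Lemma~\ref{lem:seam} to it with $Q=Q_R$, and glue this single piece into the plane. We obtain a state $\Gamma$ over $\gH$ with
\[
\int_{Q_R}\rho_\Gamma=N+o(R^2),\qquad\int_{Q_R}h_\Gamma\le E^{\rm per}(N,R)+o(R^2).
\]
By~\eqref{eq:pb}, $E^{\rm per}(N,R)\ge\mu N-R^2p_R(\mu)-o(R^2)$ for every $\mu$. Divide by $R^2$, let $R\to\infty$ and optimize over $\mu$.
\end{proof}

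\subsection{Slowly varying traps}

\begin{proof}[Proof of Theorem~\ref{thm:LDA}]
Let $R=\sqrt N$, and let $E$ be the infimum in~\eqref{eq:ELDA}. It is finite by Lemma~\ref{lem:cell}.

\smallskip
\noindent\textbf{Upper bound.} For $\eta>0$, Lemma~\ref{lem:approx} gives a step profile $\varrho'$ with mass larger than one and $\int(e(\varrho')+U\varrho')\le E+\eta$. The states of Proposition~\ref{pro:trial} have total energy at most $N(E+\eta+o(1))$, and $\cN\ge N$ with probability tending to one. Since $U\ge0$, discarding particles gives $\limsup E_N(U)/N\le E+\eta$.

\smallskip
\noindent\textbf{Lower bound and densities.} Let $\Psi_N$ have energy $E_N(U)+o(N)$. Then $\int U\rho_R$ is bounded, so the scaled densities are tight. By Proposition~\ref{pro:low} they are bounded in $L^2_{\rm loc}$. Any subsequence thus has a further subsequence converging weakly in $L^2_{\rm loc}$ and in $L^1$ to a probability density $\varrho$. Along it, by~\eqref{eq:low} and $U\ge0$,
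\[
E\ge\liminf\frac{E_N(U)}N\ge\int\big(e(\varrho)+U\varrho\big)\ge E .
\]
This proves (1) and (2), including the existence of a minimizer.

\smallskip
\noindent\textbf{Profile.} The function $\mu\mapsto\int p(\mu-U)$ is finite and convex, with one-sided derivatives $\int p'_\pm(\mu-U)$. These vanish for $\mu<0$, and they tend to infinity with $\mu$ because $p$ is not identically zero. So for some $\mu$, a convex combination of $p'_-(\mu-U)$ and $p'_+(\mu-U)$ has mass one. For any probability density $\varrho$, the inequality $e(\varrho)\ge(\mu-U)\varrho-p(\mu-U)$ gives
\begin{equation}\label{eq:dual}
\int\big(e(\varrho)+U\varrho\big)\ge\mu-\int p(\mu-U).
\end{equation}
Equality holds if and only if $p'_-(\mu-U)\le\varrho\le p'_+(\mu-U)$ almost everywhere, and we have just found a density for which it does. Since $p'_-=p'_+$ outside a countable set, the last assertion follows too.
\end{proof}

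\subsection{Fixed angular momentum}

\begin{proof}[Proof of Theorem~\ref{thm:yrast}]
We first recall that $I_N(L+1)\le I_N(L)$ whenever the sector $L$ is nonempty, see~\cite{LS}. Indeed, $H_N$ commutes with $T_a^{\otimes N}$. Let $\Psi$ be an eigenvector in the sector $L$, which is a polynomial times the Gaussian. Differentiating $T_a^{\otimes N}\Psi$ with respect to $\bar a$ at $a=0$, we see from~\eqref{eq:T} that $(\sum_ix_i)\Psi$ is an eigenvector with the same eigenvalue.

Define $Y$ for the moment as an infimum. It is convex and nonincreasing. It is finite for $\lambda>\lmin$, as one sees by taking the constant density $(2\pi\lambda)^{-1}$ on $D(0,\sqrt{2\lambda})$. Hence it is continuous on $(\lmin,\infty)$. Again let $R=\sqrt N$.

\smallskip
\noindent\textbf{Upper bound.} Let $\lmin<\lambda'<\lambda$ and $\eta>0$. By Lemma~\ref{lem:approx} with $U=|x|^2$, there is a step profile with
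\[
\int\varrho'>1,\qquad\int|x|^2\varrho'<\lambda,\qquad\int e(\varrho')\le Y(\lambda')+\eta .
\]
Let $\Gamma_R$ be the states of Proposition~\ref{pro:trial}, and let $\chi$ be the spectral projection on $\{\cN\ge N,\ \cL\le L\}$. Then $\tr\chi\Gamma_R\chi\to1$. Since $\chi$ commutes with the nonnegative operator $\bigoplus_nH_n$, the energy of $\chi\Gamma_R\chi$ is at most $\cI[\Gamma_R]$. We discard particles as in~\eqref{eq:discard} and normalize. This gives an $N$-particle state supported in $\{\cL\le L\}$ with energy at most $N(Y(\lambda')+\eta+o(1))$. By monotonicity this energy is at least $I_N(L)$. Letting $\eta\to0$ and $\lambda'\uparrow\lambda$, we get $\limsup I_N(L)/N\le Y(\lambda)$.

\smallskip
\noindent\textbf{Lower bound and densities.} Take states in the sector $L$ with energy $I_N(L)+o(N)$. By~\eqref{eq:L}, $\int|x|^2\rho_R=(L+N)/N^2\to\lambda$. As before, any subsequence has a further subsequence along which $\rho_R$ converges weakly to a probability density $\varrho$, and $\int|x|^2\varrho\le\lambda$. Along it, Proposition~\ref{pro:low} gives
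\[
Y(\lambda)\ge\liminf\frac{I_N(L)}N\ge\int e(\varrho)\ge Y(\lambda).\qedhere
\]
\end{proof}

\section{The shape of the yrast curve}\label{sec:shape}

In this section $w$ is a Laughlin interaction of order $\ell$. The operator $\partial_1-\partial_2$ annihilates functions of $x_1+x_2$, so~\eqref{eq:T} gives
\begin{equation}\label{eq:wa}
w\big(T_{-a}^{\otimes2}F\big)=e^{-2|a|^2}\sum_mv_m\big|(\partial_1-\partial_2)^mf(a,a)\big|^2 .
\end{equation}
The derivatives of the other parity vanish on the diagonal by symmetry. Thus $\ker H_n$ consists of the square integrable products of $\Psi^{(\ell)}_{\rm Lau}$ with a symmetric entire function.

\subsection{The densities of zero energy}\label{sec:zero}

We use the following result of Lieb, Rougerie and Yngvason~\cite[Theorem~2.1]{LRY}. For $\alpha>1/4$, any normalized $\Psi_n\in\ker H_n$ and any disks $D_n$ of radius $n^\alpha$,
\begin{equation}\label{eq:LRY}
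\int_{D_n}\rho_{\Psi_n}\le\frac{|D_n|}{\pi\ell}\,(1+o(1))\qquad\text{as }n\to\infty .
\end{equation}
The sequence of states is arbitrary and $\ker H_n$ is invariant under magnetic translations, so the error is uniform in the state and in the center of the disk.

The bound~\eqref{eq:LRY} applies to exact zero modes, whereas $e(\varrho)=0$ only provides states of energy $o(R^2)$. We bridge this difference with a Gaussian localization, which respects the vanishing on the diagonals.

\begin{proposition}[\textbf{Zero set of the energy}]\label{pro:zero}\mbox{}\\
For $\varrho\ge0$ we have $e(\varrho)=0$ if and only if $\varrho\le(\pi\ell)^{-1}$. Equivalently, $p'_+(0)=(\pi\ell)^{-1}$.
\end{proposition}

\begin{proof}
By~\eqref{eq:def}, the zero set of $e$ is $[0,\varrho_*]$ with $\varrho_*=p'_+(0)$.

\smallskip
\noindent\textbf{Step 1. Lower bound on $\varrho_*$.} The Laughlin function has zero energy and angular momentum $\ell N(N-1)/2$. By Theorem~\ref{thm:yrast}, $Y(\ell/2)=0$. A minimizer is a probability density bounded by $\varrho_*$, with second moment at most $\ell/2$. Under this bound the second moment is smallest for the constant $\varrho_*$ on a centered disk, where it equals $(2\pi\varrho_*)^{-1}$. Hence $\varrho_*\ge(\pi\ell)^{-1}$.

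\smallskip
\noindent\textbf{Step 2. Exact zero modes.} Let $0<\varrho<\rmax$ with $e(\varrho)=0$. Take the states $\Gamma_R$ of Proposition~\ref{pro:trial} for the profile $\varrho\one_{Q_1}$. Let $\bar\Gamma_R$ be the average of their magnetic translates by $-a$ over $a\in Q_R$. Then
\[
\sup_x h_{\bar\Gamma_R}(x)\le R^{-2}\cI[\Gamma_R]\to0,\qquad\rho_{\bar\Gamma_R}(x)=\int_{Q_1+x/R}\rho_R\to\varrho\quad\text{for every }x .
\]
By Lemma~\ref{lem:corr}, for large $R$ both $\rho_{\bar\Gamma_R}$ and $\rho^{(2)}_{\bar\Gamma_R}$ are bounded by a constant depending only on $w$.

Fix $s>1$ and put $t=(1-s^{-2})^{1/2}$. The contraction $K$ defined by $K\varphi_m=t^m\varphi_m$ replaces $f(x)$ by $f(tx)$, that is, $(Ku)(x)=u(tx)e^{-|x|^2/(2s^2)}$. Let $\Theta_R=(\bar\Gamma_R)_K$. By~\eqref{eq:loc} and~\eqref{eq:wa},
\[
\rho^{(q)}_{\Theta_R}(x)=\rho^{(q)}_{\bar\Gamma_R}(tx)\,e^{-\sum_i|x_i|^2/s^2},\qquad h_{\Theta_R}(a)\le h_{\bar\Gamma_R}(ta)\,e^{-2|a|^2/s^2}.
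\]
Consequently $\cI[\Theta_R]\to0$, while $\langle\cN^2\rangle$ and $\langle\cL+\cN\rangle$ are at most $Cs^4$, with $C$ independent of $s$ and $R$.

The operator $\cL+\cN$ has compact resolvent on Fock space. A subsequence of $(\Theta_R)$ therefore converges in trace norm to some $\Theta=\bigoplus_{n\ge0}\Theta_n\ge0$ of trace one, now possibly with infinitely many terms. Since each $H_n$ is bounded, $\tr H_n\Theta_n=0$. So $\Theta_n$ is a mixture of vectors in $\ker H_n$. The bound on $\langle\cN^2\rangle$ passes to the limit. It also makes $\cN$ uniformly integrable, so the densities converge. We obtain
\begin{equation}\label{eq:Theta}
\rho_\Theta(x)=\varrho\,e^{-|x|^2/s^2},\qquad\tr\cN^2\Theta\le Cs^4 .
\end{equation}

\smallskip
\noindent\textbf{Step 3. Upper bound on $\varrho_*$.} Fix $0<\theta,\eta<1$. We estimate the mass of $\rho_\Theta$ in $D=D(0,\theta s)$ as $s\to\infty$. The sectors with $n<\eta s^2$ contribute at most $\eta s^2$. By~\eqref{eq:Theta}, those with $n>s^2/\eta$ contribute at most $C\eta s^2$. In the remaining sectors we use~\eqref{eq:LRY} with radius $r=n^{1/3}=o(s)$. For normalized $\Psi\in\ker H_n$ it gives
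\[
\int_D\rho_\Psi\le\frac1{\pi r^2}\int_{D(0,\theta s+r)}da\int_{D(a,r)}\rho_\Psi\le\frac{\theta^2s^2}{\ell}\,(1+o(1)),
\]
uniformly in $\Psi$ and in these $n$. Comparing with~\eqref{eq:Theta}, dividing by $s^2$ and letting $s\to\infty$, we find
\[
\pi\varrho\,(1-e^{-\theta^2})\le\theta^2/\ell+C\eta .
\]
We let $\eta\to0$ and then $\theta\to0$, and obtain $\varrho\le(\pi\ell)^{-1}$. Since $(\pi\ell)^{-1}<\rmax$, it follows that $\varrho_*\le(\pi\ell)^{-1}$.
\end{proof}

\subsection{Parametrization by the chemical potential}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Proposition~\ref{pro:zero} and convexity, $p'\ge(\pi\ell)^{-1}$ on $(0,\infty)$. So $p$ is an increasing homeomorphism of $(0,\infty)$, and~\eqref{eq:param} is well defined. Since $p(\mu)/\mu\to\rmax>(\pi\ell)^{-1}$, the number $\mu_c$ is finite.

\smallskip
\noindent\textbf{Step 1. The map $\mu\mapsto\lambda(\mu)$.} It is locally Lipschitz on $(0,\infty)$, and almost everywhere
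\[
\lambda'(\mu)=\frac{p(\mu)^2-2P(\mu)p'(\mu)}{\pi p(\mu)^3}=\frac{2}{\pi p(\mu)^3}\int_0^\mu p(t)\big(p'(t)-p'(\mu)\big)dt .
\]
For $\mu>\mu_c$ the nondecreasing function $p'$ is not constant on $(0,\mu)$, so $\lambda'(\mu)<0$. For $0<\mu\le\mu_c$ we have $\lambda(\mu)=\ell/2$. If $\mu_c=0$, we still have $\lambda(\mu)\to\ell/2$ as $\mu\downarrow0$, because $p(\mu)\sim\mu/(\pi\ell)$.

By convexity $P(\mu)\le\mu p(\mu)/2$. Also $p^2=2\int_0^\mu pp'\le2\rmax P$. Hence
\[
\lmin\le\lambda(\mu)\le\frac{\mu}{2\pi p(\mu)}\to\lmin\qquad\text{as }\mu\to\infty .
\]
This proves that $\mu\mapsto\lambda(\mu)$ is a decreasing homeomorphism from $(\mu_c,\infty)$ onto $(\lmin,\ell/2)$.

\smallskip
\noindent\textbf{Step 2. Minimizers.} Let $\mu>0$ and $\omega=\pi p(\mu)$. We substitute $t=\mu-\omega|x|^2$ and use $e(p'(t))=tp'(t)-p(t)$. This gives
\begin{align*}
\int\varrho_\mu&=\frac\pi\omega\int_0^\mu p'(t)\,dt=1,\\
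\int|x|^2\varrho_\mu&=\frac\pi{\omega^2}\int_0^\mu(\mu-t)p'(t)\,dt=\lambda(\mu),\\
\int e(\varrho_\mu)&=\frac\pi\omega\int_0^\mu\big(tp'(t)-p(t)\big)dt=\mu-\frac{2P(\mu)}{p(\mu)} .
\end{align*}
By~\eqref{eq:dual} and its case of equality, $\varrho_\mu$ is the unique minimizer of~\eqref{eq:ELDA} for $U=\omega|x|^2$. Every probability density with $\int|x|^2\varrho\le\lambda$ therefore satisfies
\[
\int e(\varrho)+\omega\lambda\ge\int e(\varrho_\mu)+\omega\lambda(\mu),
\]
with strict inequality unless $\varrho=\varrho_\mu$. Taking $\lambda=\lambda(\mu)$ shows that $\varrho_\mu$ is the unique minimizer in~\eqref{eq:Y}, and gives the first formula in~\eqref{eq:formula}. Taking $\lambda$ arbitrary shows that $-\pi p(\mu)$ is a subgradient of $Y$ at $\lambda(\mu)$.

\smallskip
\noindent\textbf{Step 3. Conclusion.} By Step~1, this subgradient is a continuous, strictly increasing and negative function of $\lambda\in(\lmin,\ell/2)$. A convex function with a continuous selection of subgradients is of class $C^1$. So $Y$ is $C^1$, strictly convex and strictly decreasing on this interval, which proves (2). Since $Y$ is nonnegative and nonincreasing with $Y(\ell/2)=0$, Item (1) follows. Finally $\varrho_\mu$ is supported on the disk $\omega|x|^2\le\mu$, tends to $p'_+(0)$ at its boundary, and is not constant on it if $\mu>\mu_c$. This is (3).
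\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rot}]
Let $N\cE_N(\omega)$ be the ground state energy of $H_N+\omega\cL/N$. By~\eqref{eq:L} it equals $E_N(\omega|x|^2)-\omega$. Theorem~\ref{thm:LDA} shows that $\cE_N(\omega)$ converges to the minimum $\cE(\omega)$ in~\eqref{eq:ELDA} for $U=\omega|x|^2$. Using $\Psi_N$ and $\varrho_\mu$ as trial states at another value $\omega'>0$, we get
\[
\cE_N(\omega')\le\cE_N(\omega)+(\omega'-\omega)\frac{\langle\Psi_N,\cL\Psi_N\rangle}{N^2},\qquad\cE(\omega')\le\cE(\omega)+(\omega'-\omega)\lambda(\mu).
\]
Since $\lambda(\mu)$ depends continuously on $\omega=\pi p(\mu)$, the second inequality shows that the concave function $\cE$ is differentiable, with $\cE'(\omega)=\lambda(\mu)$. In the first inequality we let $N\to\infty$, and then $\omega'\to\omega$ from either side. This gives the convergence. The remaining assertions follow from Step~1 above, because $\pi p(\mu_c)=\mu_c/\ell$.
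\end{proof}

\section{Conclusions}

Many-body states in the lowest Landau level can be cut and reassembled at a cost that is negligible compared with the area, in spite of their analyticity. For the short-range interactions of Assumption~\ref{ass}, this reduces the ground state problems on the torus, in a slowly varying trap and at fixed angular momentum to a single convex function, the equation of state. In particular the yrast curve of the rotating Bose gas has a limit in the whole quantum Hall regime. Below the Laughlin point this limit is strictly convex and has no cusps, and the yrast states are inhomogeneous droplets whose rim has the Laughlin density.

We have not computed the equation of state, nor shown that it has kinks at the filling factors suggested by numerical work. Our statements are also limited to the leading order in $N$. The cusps of small systems may well persist in lower-order terms.

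\begin{thebibliography}{99}

\bibitem{ABN} A.~Aftalion, X.~Blanc and F.~Nier, \emph{Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates}, J. Funct. Anal. 241 (2006), 661--702.

\bibitem{BP} G.~F. Bertsch and T.~Papenbrock, \emph{Yrast line for weakly interacting trapped bosons}, Phys. Rev. Lett. 83 (1999), 5412.

\bibitem{Cooper} N.~R. Cooper, \emph{Rapidly rotating atomic gases}, Adv. Phys. 57 (2008), 539--616.

\bibitem{CLRS} N.~R. Cooper, F.~J.~M. van Lankvelt, J.~W. Reijnders and K.~Schoutens, \emph{Quantum Hall states of atomic Bose gases: density profiles in single-layer and multilayer geometries}, Phys. Rev. A 72 (2005), 063622. See also arXiv:cond-mat/0409146.

\bibitem{CWG} N.~R. Cooper, N.~K. Wilkin and J.~M.~F. Gunn, \emph{Quantum phases of vortices in rotating Bose--Einstein condensates}, Phys. Rev. Lett. 87 (2001), 120405.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians}, Rev. Math. Phys. 11 (1999), 383--450.

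\bibitem{DS} G.~Di~Fratta and V.~V. Slastikov, \emph{The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates}, arXiv:2611.17543.

\bibitem{Haldane} F.~D.~M. Haldane, \emph{Fractional quantization of the Hall effect: a hierarchy of incompressible quantum fluid states}, Phys. Rev. Lett. 51 (1983), 605--608.

\bibitem{Laughlin} R.~B. Laughlin, \emph{Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. 50 (1983), 1395--1398.

\bibitem{Lewin} M.~Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{LLS} M.~Lewin, E.~H. Lieb and R.~Seiringer, \emph{The local density approximation in density functional theory}, Pure Appl. Anal. 2 (2020), 35--73.

\bibitem{LS} M.~Lewin and R.~Seiringer, \emph{Strongly correlated phases in rapidly rotating Bose gases}, J. Stat. Phys. 137 (2009), 1040--1062.

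\bibitem{LRY} E.~H. Lieb, N.~Rougerie and J.~Yngvason, \emph{Local incompressibility estimates for the Laughlin phase}, Commun. Math. Phys. 365 (2019), 431--470.

\bibitem{LSY} E.~H. Lieb, R.~Seiringer and J.~Yngvason, \emph{Yrast line of a rapidly rotating Bose gas: Gross--Pitaevskii regime}, Phys. Rev. A 79 (2009), 063626.

\bibitem{NR} D.-T. Nguyen and N.~Rougerie, \emph{Thomas--Fermi profile of a fast rotating Bose--Einstein condensate}, Pure Appl. Anal. 4 (2022), 535--569. We refer to the extended version of June 2024, arXiv:2201.04418.

\bibitem{OAI} OpenAI, \emph{A Fock-space inequality and the Laughlin spectral gap}, preprint (2026), github.com/openai/math.

\bibitem{RR} N.~Read and E.~Rezayi, \emph{Beyond paired quantum Hall states: parafermions and incompressible states in the first excited Landau level}, Phys. Rev. B 59 (1999), 8084.

\bibitem{RY} N.~Rougerie and J.~Yngvason, \emph{The Laughlin liquid in an external potential}, Lett. Math. Phys. 108 (2018), 1007--1029.

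\bibitem{Ruelle} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New York, 1969.

\bibitem{Seiringer} R.~Seiringer, \emph{Hot topics in cold gases}, plenary lecture at the XVIth International Congress on Mathematical Physics, arXiv:0908.3686.

\bibitem{WG} N.~K. Wilkin and J.~M.~F. Gunn, \emph{Condensation of ``composite bosons'' in a rotating BEC}, Phys. Rev. Lett. 84 (2000), 6--9.

\end{thebibliography}

\end{document}
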